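\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{innercustomthm}{Restatement of Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lt}{\mathrm{L}}
\newcommand{\Rt}{\mathrm{R}}
\newcommand{\bob}{\texttt{Bob}}

\title{Settling the Duel Over Dessert:\\ Optimal Rates for Repeated Cake Cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a game of repeated fair division with private valuations. In each of $T$ rounds, Alice cuts a fresh copy of a cake at one point and Bob takes one of the two pieces. Br\^anzei, Hajiaghayi, Phillips, Shin, and Wang \cite{BHPSW} showed that Alice can exploit a nearly myopic Bob, and that the players can enforce equitable payoffs. We determine the optimal rates for both tasks.

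For every $K$, Alice has a strategy with Stackelberg regret $O(K+\log\log T+T\rho/K)$ against every Bob with regret $\rho\le T$, and she does not need to know $\rho$. No strategy, even a randomized one, has a better trade-off. When $\rho$ is known, the optimal regret is $\Theta(\sqrt{T\rho}+\log\log T)$. We also give an optimal form of the trade-off that needs neither an upper nor a lower bound on the value densities.

We then show that Alice can keep both average payoffs within $O(1/\sqrt T)$ of $1/2$ on every trajectory. The previous bound on Bob's excess was $O(1/\log T)$. The new rate is optimal, and for densities bounded by $\Delta$ its leading constant is asymptotic to $\sqrt{(\ln\Delta)/2}$. The same holds for Bob when he sees the cut before choosing.
\end{abstract}

\section{Introduction}

In the cake cutting problem \cite{Steinhaus}, agents with different tastes share a divisible resource, such as a plot of land or the hours on a machine. For two agents the standard protocol is Cut-and-choose. When the same resource is shared many times, each choice reveals something about the chooser, and the cutter can use this information in later rounds.

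A repeated game of this kind appears in the book of Aumann and Maschler \cite{AM}. Br\^anzei, Hajiaghayi, Phillips, Shin, and Wang \cite{BHPSW} studied it for general valuations and found two phenomena. If the chooser, Bob, almost always takes the piece he prefers, then the cutter, Alice, can locate his midpoint and collect the surplus. On the other hand, a player who wants to prevent exploitation can hold the opponent to an average payoff of about $1/2$.

Their bounds leave several questions open. The upper and lower bounds on exploitation differ by a logarithmic factor when Alice knows how far Bob is from myopic. When she does not know this, her guarantee is only $O(T/\log T)$. Both upper bounds need the value densities to be bounded away from zero. Finally, the strategy with which Alice holds Bob to $1/2$ converges at the slow rate $1/\log T$.

In this paper we resolve these questions with matching upper and lower bounds. For exploitation, we find the entire trade-off between Alice's performance against a myopic Bob and her resistance to a deceptive one. For equitable payoffs, a single potential argument gives optimal strategies for both players, as well as the lower bounds.

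\subsection{Model}

\subsection*{Cake cutting model for two players}
We use the model of \cite{BHPSW}. The cake is $[0,1]$. Each player $i\in\{A,B\}$ has a private density $v_i:[0,1]\to(0,\infty)$ of integral $1$, and values a piece $X$ at $V_i(X)=\int_X v_i$. The midpoint $m_i$ satisfies $V_i([0,m_i])=1/2$. Alice's \emph{Stackelberg value} is
\[
u_A^*=\max\{V_A([0,m_B]),\,V_A([m_B,1])\}.
\]
We call the densities \emph{bounded} if $\delta\le v_A,v_B\le\Delta$ for given $\delta,\Delta>0$, and then write $\kappa=\Delta/\delta$. We assume this only where stated.

\subsection*{Repeated cake cutting}
There are $T\ge4$ rounds. In round $t$, Alice picks a cut $a_t\in[0,1]$ and Bob picks a side $b_t\in\{\Lt,\Rt\}$. Bob receives $[0,a_t]$ if $b_t=\Lt$ and $[a_t,1]$ otherwise, and Alice receives the rest. In the \emph{sequential} setting Bob sees $a_t$ before he picks, and in the \emph{simultaneous} setting he sees it afterwards. Let $u_i^t$ be the payoff of player $i$ in round $t$. Alice's Stackelberg regret and Bob's regret on a trajectory are
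\[
\Reg_A=\sum_{t=1}^T\bigl(u_A^*-u_A^t\bigr),\qquad
\Reg_B=\sum_{t=1}^T\Bigl(\max\{V_B([0,a_t]),V_B([a_t,1])\}-u_B^t\Bigr).
\]
A \emph{Bob with regret at most $\rho$} is a density together with a strategy that ensures $\Reg_B\le\rho$ on every trajectory, whatever Alice does. He is \emph{myopic} if $\rho=0$. We write $\log$ for $\log_2$.

\subsection{Our Results}

\subsubsection*{Alice exploiting Bob}
Consider the sequential setting with bounded densities. Proposition 1 of \cite{BHPSW} gives Alice regret $O(\log T)$ against a myopic Bob. Their Theorem 1 concerns a Bob with regret $O(T^\alpha)$, where $0\le\alpha<1$. If Alice knows $\alpha$, it places her regret between $\Omega(T^{(1+\alpha)/2})$ and $O(T^{(1+\alpha)/2}\log T)$. If she does not, it gives $O(T/\log T)$ and rules out a fixed polynomial saving. Our first theorem sharpens all of these statements.

\begin{theorem}[The optimal trade-off]\label{thm:bounded}
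Consider the sequential setting with bounded densities.
\begin{itemize}
\item For every integer $K\ge1$, Alice has a pure strategy, depending only on $v_A$, $T$, and $K$, such that on every trajectory
\begin{equation}\label{eq:bounded}
\Reg_A\le 21K+3\log\log T+\frac{8\kappa T}{K}\,\Reg_B .
\end{equation}
\item Let $\delta\le1/3$ and $\Delta\ge2$, and let $T$ exceed an absolute constant. There is a density $v_A$ with the following property. If a mixed strategy of Alice has expected regret at most $\gamma$ against every myopic Bob, then $\gamma=\Omega(\log\log T)$. Moreover, for every $\rho\ge0$ its expected regret against some Bob with regret at most $\rho$ is at least
\[
\min\Bigl\{\frac{T}{12},\ \frac{\kappa T\rho}{24\gamma}\Bigr\}.
\]
\end{itemize}
\end{theorem}

Thus every admissible regret level $\gamma$ against myopic Bobs is attained, up to a constant factor, by a strategy that is optimal for all $\rho$ at once.

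\begin{corollary}\label{cor:rates}
Let $\delta\le1/3$ and $\Delta\ge2$. In the worst case over the densities, the following hold.
\begin{itemize}
\item[(i)] If Alice knows $\kappa$ and a bound $\rho$ on Bob's regret, her optimal regret is
\[
\Theta\bigl(\min\{T,\sqrt{\kappa T\rho}\}+\log\log T\bigr),
\]
with absolute implied constants.
\item[(ii)] Fix $\delta$, $\Delta$, and $\beta\in(0,1)$. One strategy has regret $O(T^\beta+T^{1+\alpha-\beta})$ against Bobs with regret $O(T^\alpha)$, for all $\alpha\in[0,1)$. Every strategy with regret $O(T^\beta)$ against myopic Bobs has regret $\Omega(\min\{T,T^{1+\alpha-\beta}\})$ against some Bob with regret at most $T^\alpha$.
\item[(iii)] Fix $\delta$ and $\Delta$, and let $g(T)\to\infty$. One strategy can have regret $O(T/g(T))$ against Bobs with regret $O(T^\alpha)$, for all $\alpha\in[0,1)$, if and only if $g(T)=T^{o(1)}$.
\end{itemize}
\end{corollary}

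Taking $\beta=(1+\alpha)/2$ removes the logarithmic gap for known $\alpha$. For unknown $\alpha$, the bound $T/\log T$ can be replaced by, for example, $T/2^{\sqrt{\log T}}$.

Next we drop the bounds on the densities. The ratio $\kappa$ is replaced by a quantity that depends only on the valuations near Bob's midpoint:
\[
\omega(\xi)=\max\bigl\{V_A(I): I\text{ is an interval with endpoint }m_B\text{ and }V_B(I)\le\xi/2\bigr\}.
\]
Since the densities are positive, $\omega(\xi)\to0$ as $\xi\to0$. Also define
\[
\Gamma(K,T)=K\Bigl(1+\frac{\log\log T}{\log 2K}\Bigr).
\]

\begin{theorem}[Arbitrary densities]\label{thm:general}
Consider the sequential setting and let $K\ge1$ be an integer.
\begin{itemize}
\item Alice has a pure strategy, depending only on $v_A$, $T$, and $K$, such that for every $v_B$ and on every trajectory
\begin{equation}\label{eq:general}
\Reg_A\le 85\,\Gamma(K,T)+8T\,\omega(\Reg_B/K).
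\end{equation}
\item Let $T$ exceed an absolute constant, and let $v_A$ and $C>0$ be arbitrary. Suppose a mixed strategy of Alice has expected regret at most $\gamma+CT\omega(\rho/K)$ against every Bob with regret at most $\rho$, for every $\rho$. Then $\gamma=\Omega(\min\{T,\Gamma(K,T)\})$.
\end{itemize}
\end{theorem}

For $K\ge\log T$ we have $\Gamma(K,T)\le2K$. In particular, the choice $K=\lceil T/\log T\rceil$ gives sublinear regret for every pair of densities and every $\alpha<1$. Remark 1 of \cite{BHPSW} exhibits a density, not bounded below, for which Bob forces regret $\Omega(T/\log T)$. In that example $\omega(\xi)=O(1/\log(1/\xi))$, so \eqref{eq:general} with $K=\lceil T^{(1+\alpha)/2}\rceil$ matches their lower bound.

\subsubsection*{Equitable payoffs}
Theorem 2 of \cite{BHPSW} gives Alice a strategy that secures her an average payoff of $1/2-O(1/\sqrt T)$ and limits Bob to $1/2+O(\Delta/\log T)$. Their Theorem 3 gives Bob a strategy in the sequential setting that secures him $1/2-1/\sqrt T$ and limits Alice to $1/2+O(\kappa/\sqrt T)$. We improve both. Call Alice in either setting, or Bob in the sequential setting, an \emph{enforcer}.

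\begin{theorem}[Enforcing equitable payoffs; informal]\label{thm:equitable}
An enforcer has a pure strategy, independent of $T$, $\delta$, and $\Delta$, that keeps both average payoffs within $O(\sqrt{\ln(5\Delta)/t})$ of $1/2$ at every time $t$, on every trajectory.
\end{theorem}

The earlier guarantees bound each payoff from one side only. Ours are two-sided, so the difference between the two average payoffs also tends to zero.

\begin{theorem}[Limits of enforcement; informal]\label{thm:equitable_lower}
The rate $1/\sqrt T$ is optimal whenever $\delta<1<\Delta$, even if the enforcer only wants to bound the opponent's payoff from above. For densities in $[\Delta^{-2},\Delta]$, the best coefficient of $1/\sqrt T$ is $(1+o(1))\sqrt{(\ln\Delta)/2}$ as $\Delta\to\infty$.
\end{theorem}

\subsubsection*{Roadmap to the paper}
Section~\ref{sec:related} discusses related work and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:exploit} outlines the proofs of Theorems~\ref{thm:bounded} and~\ref{thm:general}, which are given in full in Appendix~\ref{app:exploit}. Section~\ref{sec:equitable} states Theorems~\ref{thm:equitable} and~\ref{thm:equitable_lower} formally, and Appendix~\ref{app:equitable} proves them.

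\section{Related work}\label{sec:related}

\paragraph{Repeated cake cutting.}
The closest work is \cite{BHPSW}, which also analyzes fictitious play. We take three ideas from it: exploring and then committing, letting one Bob imitate another in the lower bounds, and choosing Alice's cut by the intermediate value theorem. Br\^anzei and Phillips \cite{BP} extend the exploitation question to $k\ge2$ cuts and to measurable partitions. In those games the benchmark is different, and even a myopic Bob forces polynomial regret. To our knowledge, the bounds of \cite{BHPSW} were the best known for one cut.

\paragraph{Posted prices.}
Once Alice knows on which side of $m_A$ the point $m_B$ lies, she resembles a seller facing a buyer with an unknown value. Kleinberg and Leighton \cite{KL} showed that the optimal regret against an honest buyer is $\Theta(\log\log T)$. We use their search as a subroutine, and our Proposition~\ref{prop:lies} extends their lower bound argument.

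Suppose now that a known number $C\ge1$ of answers may be corrupted. Gupta, Guruganesh, Paes Leme, and Schneider \cite{GGPS} obtain regret $O(C\log\log T)$ and show that $O(C+\log\log T)$ is impossible. Proposition~\ref{prop:lies} is a quantitative statement of the same kind for our game. Kalupahana, Stradi, Castiglioni, and Marchesi \cite{KSCM} obtain $O(C+\log T)$, and Castiglioni and Stradi \cite{CS} treat the contextual case. The quantity $\Gamma(C+1,T)$ is at most a constant times each of these two upper bounds. Zuo \cite{Zuo} uses an imitation argument to show the cost of not knowing $C$. All these works count corrupted rounds, whereas Bob can lie any number of times if the cuts are close enough to his midpoint.

\paragraph{Searching with lies.}
Rivest, Meyer, Kleitman, Winklmann, and Spencer \cite{RMKWS} analyze binary search with a bounded number of lies by assigning weights to the candidates. Paes Leme, Podimata, and Schneider \cite{PPS} use multiplicative density updates for corrupted contextual search. Our search for arbitrary densities is an asymmetric weighting scheme of this type. The walk we use for bounded densities is in the spirit of the backtracking search of Feige, Raghavan, Peleg, and Upfal \cite{FRPU}.

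\paragraph{Approachability and potentials.}
Alice's strategy in \cite{BHPSW} applies Blackwell's method \cite{Blackwell} to a countable family of valuations. We use the potential form of that method \cite{CL}, with one coordinate for each point of the cake. Our potential is, up to scaling, the one that Harvey, Liaw, Perkins, and Randhawa \cite{HLPR} used for anytime regret with two experts; see also \cite{ZCP,PLH}. The random walk potentials in our lower bounds are standard in balancing games \cite{Spencer} and in binomial weighting \cite{CFHW}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Strategies and utilities}
A pure strategy chooses the next action from the observed history, the player's own density, and $T$. A mixed strategy is a distribution over pure strategies, which we take to be measurable. Let $u_i(1,t)=\sum_{s\le t}u_i^s$ and $x^+=\max\{x,0\}$.

\subsection*{Alice's coordinates}
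In Section~\ref{sec:exploit} and Appendix~\ref{app:exploit}, we rename each point $x$ of the cake as $V_A([0,x])$, as in \cite{BP}. A cut at $a$ then gives Alice $a$ if Bob picks $\Rt$, and $1-a$ if he picks $\Lt$. Let $F(a)$ be Bob's value for the part to the left of $a$, and let $m$ be his midpoint in these coordinates. Then $u_A^*=\max\{m,1-m\}$.

\subsection*{Lies}
Bob \emph{lies} in round $t$ if $b_t=\Lt$ and $a_t<m$, or if $b_t=\Rt$ and $a_t>m$. The \emph{size} of the lie is $|a_t-m|$. A lie adds $2|F(a_t)-F(m)|$ to Bob's regret, and other rounds add nothing. Given a trajectory and an integer $K\ge1$, set
\[
\eps=\omega(\Reg_B/K),\qquad \Lambda=\text{the total size of all lies}.
\]
A lie of size greater than $\eps$ costs Bob more than $\Reg_B/K$. Therefore
\begin{equation}\label{eq:fewlies}
\text{fewer than $K$ lies have size greater than $\eps$.}
\end{equation}
For bounded densities we have $|a-m|\le\kappa|F(a)-F(m)|$, so
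\begin{equation}\label{eq:linear}
\Lambda\le\frac{\kappa\,\Reg_B}{2}\qquad\text{and}\qquad \eps\le\frac{\kappa\,\Reg_B}{2K}.
\end{equation}

\section{Alice exploiting Bob}\label{sec:exploit}

Theorems~\ref{thm:bounded} and~\ref{thm:general} follow from four propositions, which we state and sketch here. Both upper bounds use the following notion.

\begin{definition}[Certified interval]
An interval $[\ell,r]\subseteq[0,1]$ is \emph{certified} once both of these conditions hold:
\begin{itemize}
\item $\ell=0$, or Bob has picked $\Rt$ in at least $K$ rounds with $a_t\ge\ell$;
\item $r=1$, or Bob has picked $\Lt$ in at least $K$ rounds with $a_t\le r$.
\end{itemize}
\end{definition}

By \eqref{eq:fewlies}, every certified interval satisfies
\begin{equation}\label{eq:cert}
\ell-\eps\le m\le r+\eps .
\end{equation}
Alice does not know $\eps$, but she can recognize a certified interval. She searches for a short one and then cuts at its left end, retreating by $1/T$ each time Bob picks $\Lt$. The retreat lets her adapt to the unknown $\eps$.

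\begin{proposition}\label{prop:bounded}
For every $K\ge1$, Alice has a pure strategy that satisfies \eqref{eq:bounded} for all bounded densities.
\end{proposition}
\begin{proof}[Proof sketch]
Alice first trusts every answer and runs the search of \cite{KL} on a grid of spacing about $K/T$. She then walks along the grid in the direction indicated by each answer, until she has crossed some edge $2K$ times. That edge is certified. Outside a few edges near $m$, each step away from $m$ is a lie of size at least the spacing. The cost of both parts can thus be charged to $\Lambda$, and Alice pays the price $K$ of verification only once.
\end{proof}

\begin{proposition}\label{prop:general}
For every $K\ge1$, Alice has a pure strategy that satisfies \eqref{eq:general} for all densities.
\end{proposition}
\begin{proof}[Proof sketch]
Inside a certified interval of length $w$, an answer $\Rt$ costs Alice about $w$, while an answer $\Lt$ can cost a constant. She therefore keeps weights on the possible midpoints and cuts at a very low quantile of them. At a cost of $O(K)$ she obtains a certified interval of length $w^{2K}$. About $\log\log T/\log 2K$ such phases suffice.
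\end{proof}

In the lower bounds, Alice's regret depends on Bob only through $m$ and his answers. Let $\bob_x$ be the myopic Bob with midpoint $x$ who picks $\Rt$ exactly when $a_t\le x$.

\begin{proposition}\label{prop:lies}
There are absolute constants $c>0$ and $T_0$ such that the following holds for $T\ge T_0$ and $K\ge1$. Suppose a mixed strategy of Alice has expected regret at most $\gamma$ against every Bob who has $m\in[2/3,5/6]$ and lies fewer than $K$ times. Then $\gamma\ge c\min\{T,\Gamma(K,T)\}$.
\end{proposition}
\begin{proof}[Proof sketch]
Draw the midpoint at random and consider nested intervals around it, of rapidly decreasing lengths. After entering one interval, Alice must soon receive $K$ answers $\Lt$. Otherwise a Bob with a larger midpoint could deceive her with fewer than $K$ lies. With so few answers $\Lt$ she is unlikely to find the next interval, so each interval costs her $\Omega(K)$.
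\end{proof}

\begin{proposition}\label{prop:imitate}
Let $2/3\le y<m$, and suppose a mixed strategy of Alice has expected regret at most $\gamma$ against $\bob_y$. Then a Bob with midpoint $m$ and cumulative valuation $F$ has a strategy with regret at most $12\gamma\,(F(m)-F(y))$, against which her expected regret is at least $T(m-y)/2$.
\end{proposition}
\begin{proof}[Proof sketch]
Against $\bob_y$, Alice can afford only $O(\gamma)$ cuts to the right of $y$. So it takes only $O(\gamma)$ lies to imitate $\bob_y$ for the whole game.
\end{proof}

Proposition~\ref{prop:imitate} applies to each individual valuation. It gives a lower bound of the same shape as the second term of \eqref{eq:general}, in terms of the side of $m_B$ that faces $m_A$.

\section{Equitable payoffs}\label{sec:equitable}

\subsection{Enforcing equitable payoffs}

For a density $v$, let $D(v)=\int_0^1v\ln v\in[0,\infty]$. If $v\le\Delta$, then $D(v)\le\ln\Delta$.

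\begin{customthm}{\ref{thm:equitable}}[Enforcing equitable payoffs; formal]
Let $i$ be an enforcer and $j$ the opponent. Player $i$ has a pure strategy, depending only on $v_i$, such that for every $v_j$, on every trajectory and for every $t\ge1$,
\[
\left|\frac{u_i(1,t)}{t}-\frac12\right|\le\frac1{\sqrt t}
\qquad\text{and}\qquad
\left|\frac{u_j(1,t)}{t}-\frac12\right|\le\left(\frac12+\sqrt{\frac{D(v_j)+\ln5}{2}}\right)\frac1{\sqrt t}.
\]
If $D(v_j)=\infty$, the opponent's average payoff still converges to $1/2$.
\end{customthm}
\begin{proof}[Proof sketch]
For each point of the cake, count how many more times it has gone to Bob than to Alice. Every payoff is an affine function of these counts, so there is no need to approximate the opponent's valuation. In one round each count changes by $\pm1$. Alice can cut so that the first-order change of a potential vanishes for both of Bob's choices, and Bob can choose so that it is nonpositive. A suitable potential then gives the counts Gaussian tails at scale $\sqrt t$.
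\end{proof}

\subsection{Limits of enforcement}

Let $W_n$ be a sum of $n$ independent uniform signs. It suffices to treat pure strategies here, since a guarantee on every trajectory passes from a mixed strategy to the pure strategies it uses.

\begin{customthm}{\ref{thm:equitable_lower}}[Limits of enforcement; formal]
Fix an enforcer's density and pure strategy.
\begin{itemize}
\item[(i)] For every $\lambda\in(0,1/3]$, the opponent has a density with values in $[1-2\lambda,1+2\lambda]$ and a strategy that earns at least $T/2+\lambda\sqrt T/7$ in total.
\item[(ii)] If $h,\Delta>0$ and $\Pr[W_T\ge h]\ge2/\Delta$, the opponent has a density with values in $[\Delta^{-2},\Delta]$ and a strategy that earns at least $T/2+(1-1/\Delta)h/2$ in total.
\end{itemize}
\end{customthm}
\begin{proof}[Proof sketch]
The balancing rule that proves Theorem~\ref{thm:equitable} is also available to the opponent. It can make any one statistic of the final counts at least as large as it is for a simple random walk. We then give the opponent a density that favors the points with large counts.
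\end{proof}

Fix $\Delta>4$ and let $T\to\infty$. By the central limit theorem, part (ii) applies with $h=(z_\Delta-o(1))\sqrt T$, where a standard Gaussian exceeds $z_\Delta$ with probability $2/\Delta$. Since $z_\Delta\sim\sqrt{2\ln\Delta}$ as $\Delta\to\infty$, the coefficient $\sqrt{(\ln\Delta)/2}$ in Theorem~\ref{thm:equitable} is asymptotically exact. Taking instead $h=T$ and $\Delta=2^{T+1}$ shows that no rate of convergence holds uniformly over all densities.

\section{Concluding remarks}

The bounds above are optimal in order, but we have not determined the exact constants for fixed $\delta$ and $\Delta$. For three or more cuts, a polynomial gap remains between the bounds of \cite{BP} against a non-myopic Bob. It would also be interesting to find the optimal rate under the weaker benchmark suggested in \cite{BHPSW}, where Bob only competes with the better fixed side.

\appendix

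\section{Appendix: Alice exploiting Bob}\label{app:exploit}

We first derive the main statements from Propositions~\ref{prop:bounded}--\ref{prop:imitate}, and then prove the propositions.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The upper bound is Proposition~\ref{prop:bounded}. For the lower bound, we describe the densities in the original coordinates. Let $J=[\frac12-\frac1{6\Delta},\frac12]\subseteq[\frac5{12},\frac12]$.
\begin{itemize}
\item Alice's density is $\Delta$ on $J$, is $1/3$ to the right of $J$, and is constant to the left of $J$. That constant lies in $[4/3,8/5]$. In her coordinates, $J$ becomes $[2/3,5/6]$.
\item For $x\in J$, the density equal to $1/(2x)$ on $[0,x]$ and to $1/(2(1-x))$ on $(x,1]$ has midpoint $x$ and values in $[6/7,6/5]$.
\item The deceptive Bob has density $\delta$ on $J$, density $1$ to the right of $J$, and constant density to the left of $J$. That constant lies in $[1,6/5]$, and his midpoint is $1/2$.
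\end{itemize}
All these densities take values in $[\delta,\Delta]$. The second family realizes every $m\in[2/3,5/6]$, so Proposition~\ref{prop:lies} with $K=1$ gives $\gamma=\Omega(\log\log T)$.

In Alice's coordinates, the deceptive Bob has $m=5/6$ and $F(m)-F(y)=(m-y)/\kappa$ for $y\in[2/3,m]$. For $\rho>0$, apply Proposition~\ref{prop:imitate} with $m-y=\min\{1/6,\kappa\rho/(12\gamma)\}$. Bob's regret is at most $\rho$, and Alice's expected regret is at least the stated minimum. The case $\rho=0$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
For (i), use $K=\max\{1,\lceil\sqrt{\kappa T\rho}\,\rceil\}$ and the trivial bound $\Reg_A\le T$. Conversely, a bound $\gamma$ against all Bobs with regret at most $\rho$ also covers myopic Bobs. Hence $\gamma=\Omega(\log\log T)$ and $\gamma\ge\min\{T/12,\kappa T\rho/(24\gamma)\}$.

For (ii), use $K=\lceil T^\beta\rceil$, and apply the lower bound with $\rho=T^\alpha$.

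For (iii), the choice $K=\lceil T/g\rceil$ gives regret $O(T/g+\log\log T+gT^\alpha)$, which is $O(T/g)$ if $g=T^{o(1)}$. Conversely, the lower bound forces $\min\{T,gT^\alpha\}=O(T/g)$. As $g\to\infty$, this gives $g^2=O(T^{1-\alpha})$ for every $\alpha<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The upper bound is Proposition~\ref{prop:general}. For the lower bound, let $K'=\lceil K/2\rceil$. Fix $m\in[2/3,5/6]$ and an answering rule for Bob that lies fewer than $K'$ times. Its regret is at most $K/2$ for every density with midpoint $m$.

For small $\zeta>0$, choose such a density with $F(m+\zeta)>3/4$ and $F(m-\zeta)<1/4$. Then $\omega(1/2)\le\zeta$, so Alice's expected regret is at most $\gamma+CT\zeta$. Her regret does not depend on $\zeta$, so it is at most $\gamma$. Now apply Proposition~\ref{prop:lies} with $K'$, and note that $\Gamma(K',T)\ge\Gamma(K,T)/2$.
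\end{proof}

\subsection{Appendix: A common template}

Alice follows the template below until the $T$ rounds run out. All bounds in this appendix remain valid if the game ends in the middle of a step.

\begin{tcolorbox}[colback=black!4,colframe=black]
\textbf{Algorithm A.1: Alice's strategy with parameter $K$.}
\begin{itemize}
\item \textbf{Orientation.} Cut at $1/2$ for $2K-1$ rounds. If most answers are $\Lt$, reflect the cake: rename each point $a$ as $1-a$, and exchange $\Lt$ and $\Rt$.
\item \textbf{Search.} Find a certified interval $[\ell,r]$ with $r-\ell\le K/T$.
\item \textbf{Exploitation.} Cut at $(\ell-j/T)^+$, where $j$ is the number of answers $\Lt$ received so far in this step.
\end{itemize}
\end{tcolorbox}

Reflection does not change $\eps$, $\Lambda$, or either regret, and we work in the coordinates in force after orientation. Define the \emph{loss} of round $t$ to be $1$ if $b_t=\Lt$ and $(m-a_t)^+$ if $b_t=\Rt$. Let $\mathcal L$ be the total loss of the search.

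\begin{lemma}\label{lem:template}
Algorithm A.1 ensures $\Reg_A\le\mathcal L+5K+7T\eps$.
\end{lemma}
\begin{proof}
Since $\Reg_A\le T$, we may assume $T\ge2K$ and $\eps<1/4$. After orientation, the interval $[1/2,1]$ is certified, so $m\ge1/2-\eps$ by \eqref{eq:cert}. This gives $m-\eps>0$ and $u_A^*\le m+2\eps$. Alice's regret in each round is therefore at most the loss of the round plus $2\eps$. Orientation has loss at most $2K$.

Let $N$ be the number of answers $\Lt$ during exploitation. We have $\ell\le m+\eps$ and $m-\eps>0$, so once $j>2T\eps$ the cut is below $m-\eps$. An answer $\Lt$ at such a cut is a lie of size greater than $\eps$. By \eqref{eq:fewlies},
\[
N\le(2T\eps+1)+(K-1)=2T\eps+K .
\]
By \eqref{eq:cert}, every cut during exploitation is at least $\ell-N/T\ge m-\eps-(K+N)/T$. So the loss of this step is at most $N+(T\eps+K+N)\le5T\eps+3K$. Summing,
\[
\Reg_A\le2T\eps+2K+\mathcal L+5T\eps+3K.\qedhere
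\]
\end{proof}

\subsection{Appendix: Bounded densities}

We may assume $K\le T$. Let $M$ be the power of two with $T/K\le M<2T/K$. The \emph{grid} consists of the multiples of $1/M$ in $[0,1]$, and an \emph{edge} is an interval between consecutive grid points. Let $w_0=1$ and $w_j=\max\{2^{-2^{j-1}},1/M\}$ for $j\ge1$. Let $n$ be the first index with $w_n=1/M$. Then $n\le\log\log T+3$, and $w_j^2\le2w_{j+1}$ for $j<n$.

\begin{tcolorbox}[colback=black!4,colframe=black]
\textbf{Algorithm A.2: Search for bounded densities.}
\begin{itemize}
\item \textbf{Scan.} Start with the interval $[0,1]$. For $j=0,\dots,n-1$, split the current interval into cells of length $w_{j+1}$. Cut at the interior division points from left to right, until Bob picks $\Lt$. Keep the cell that ends at that cut, or the last cell if he never picks $\Lt$.
\item \textbf{Walk.} Start at the left endpoint of the last interval of the scan. In each round, cut at the current grid point. Then move one edge to the right if Bob picks $\Rt$, and one edge to the left if he picks $\Lt$. From $0$ always move right, and from $1$ always move left. As soon as some edge has been crossed $2K$ times, return it.
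\end{itemize}
\end{tcolorbox}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Alice runs Algorithm A.1 with the search of Algorithm A.2. The crossings of an edge alternate in direction, so the returned edge has been crossed $K$ times each way. It is therefore certified, and its length is $1/M\le K/T$.

\paragraph{Loss of the scan.}
The left endpoint of the current interval is $0$ or has received the answer $\Rt$. The right endpoint is $1$ or has received the answer $\Lt$. If $m$ is outside the interval, one of these answers was a lie, so $m$ is always within distance $\Lambda$ of the interval.

Stage $j$ has fewer than $w_j/w_{j+1}$ rounds. At most one of them has the answer $\Lt$, and each of the others has loss at most $w_j+\Lambda$. The cuts of the whole scan are distinct interior grid points, so there are fewer than $M$ of them. The loss of the scan is thus at most
\[
\sum_{j<n}\Bigl(1+\frac{w_j^2}{w_{j+1}}\Bigr)+M\Lambda\le3n+M\Lambda .
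\]

\paragraph{Length of the walk.}
Call an edge \emph{far} if its distance from $m$ is at least $1/M$. At most three edges are not far, and together they are crossed at most $6K$ times.

A crossing of a far edge away from $m$ starts at a point other than $0$ and $1$, and it is caused by a lie of size at least $1/M$. There are at most $M\Lambda$ such crossings in total. On each far edge, the crossings towards $m$ outnumber those away from $m$ by at most one, and only if the edge lies between $m$ and the start of the walk. The start is within $\Lambda+1/M$ of $m$, so at most $M\Lambda+1$ edges lie between them. Hence the walk lasts at most $6K+3M\Lambda+1$ rounds, each of loss at most $1$.

\paragraph{Final regret bound.}
We have shown that $\mathcal L\le6K+10+3\log\log T+4M\Lambda$. By \eqref{eq:linear} and $M<2T/K$,
\[
4M\Lambda+7T\eps\le\frac{15}{2}\cdot\frac{\kappa T}{K}\,\Reg_B .
\]
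Lemma~\ref{lem:template} and $11K+10\le21K$ now give \eqref{eq:bounded}.
\end{proof}

\subsection{Appendix: Arbitrary densities}

Let $\theta_j=4^{-(2K)^j}$ for $j\ge0$. In this subsection, set $w_0=1$ and $w_{j+1}=\theta_j^{4K}=\theta_{j+1}^2$. Then $w_j\le16\theta_j^2$ for all $j\ge0$. Let $n=\lceil\log\log T/\log2K\rceil\ge1$, so that $w_n=16^{-(2K)^n}\le1/T$.

\begin{tcolorbox}[colback=black!4,colframe=black]
\textbf{Algorithm A.3: Search for arbitrary densities.}

Start with $[\ell,r]=[0,1]$. Run the following phase for $j=0,\dots,n-1$, and then return $[\ell,r]$. Write $\theta=\theta_j$, set the weight function $f\equiv1$ on $[\ell,r]$, and repeat:
\begin{enumerate}
\item Let $\ell'$ be the $K$-th largest cut of this phase that was answered $\Rt$, or $\ell$ if there are fewer than $K$ such rounds. Let $r'$ be the $K$-th smallest cut of this phase that was answered $\Lt$, or $r$ if there are fewer than $K$. Repeated cuts count with multiplicity.
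\item If $r'-\ell'\le w_{j+1}$, replace $[\ell,r]$ by $[\ell',\max\{\ell',r'\}]$ and end the phase.
\item Otherwise, cut at the point $a$ with $\int_\ell^af=\theta\int_\ell^rf$. If Bob picks $\Lt$, multiply $f$ by $\theta$ on $(a,r]$. If he picks $\Rt$, multiply $f$ by $1/2$ on $[\ell,a)$.
\end{enumerate}
\end{tcolorbox}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Alice runs Algorithm A.1 with the search of Algorithm A.3. By induction, phase $j$ starts with a certified interval of length at most $w_j$. The returned interval is therefore certified and has length at most $1/T$.

Fix a phase $j$ in which some round is played, and consider the moment just before its last round. Let $n_\Lt$ and $n_\Rt$ count the answers of each kind in the phase so far. We bound the total weight from both sides, using $\theta\le1/4$.

\paragraph{Upper bound on the weight.}
The initial weight is at most $1$. An answer $\Lt$ multiplies it by $\theta+(1-\theta)\theta\le2\theta\le\theta^{1/2}$. An answer $\Rt$ multiplies it by $1-\theta/2\le e^{-\theta/2}$.

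\paragraph{Lower bound on the weight.}
The phase has not ended, so $r'-\ell'>\theta^{4K}$. Each point of $(\ell',r')$ has had its weight reduced fewer than $K$ times by each kind of answer. Its weight is thus at least $(\theta/2)^K\ge\theta^{2K}$.

\paragraph{Final regret bound.}
Together these bounds give $\theta^{6K}\le\theta^{n_\Lt/2}e^{-\theta n_\Rt/2}$, so
\[
n_\Lt\le12K\qquad\text{and}\qquad n_\Rt\le\frac{12K\ln(1/\theta)}{\theta}.
\]
By \eqref{eq:cert}, an answer $\Rt$ in this phase has loss at most $w_j+\eps$. Moreover,
\[
n_\Rt w_j\le192K\,\theta\ln(1/\theta)\le48K\ln4\le67K .
\]
Including its last round, the phase has loss at most $80K$, plus $\eps$ per round. Hence $\mathcal L\le80Kn+T\eps\le80\,\Gamma(K,T)+T\eps$, and Lemma~\ref{lem:template} gives \eqref{eq:general}.
\end{proof}

\subsection{Appendix: Lower bounds}

Every Bob in this subsection has $m\ge2/3$, picks $\Rt$ only at cuts $a\le m$, and picks $\Lt$ only at cuts $a>2/3$. Alice's regret is then nonnegative in every round. It equals $m-a$ after an answer $\Rt$, and it is at least $1/3$ after an answer $\Lt$.

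\begin{proof}[Proof of Proposition~\ref{prop:lies}]
We may assume $\gamma\ge1$. Indeed, $\Gamma(K,T)\ge\log\log T$, so the claimed bound exceeds $1$ for large $T$, and we can replace $\gamma$ by $\max\{\gamma,1\}$.

\paragraph{Nested intervals.}
Define
\[
w_0=\frac16,\qquad n_j=\Bigl\lceil\frac{48\gamma}{w_j}\Bigr\rceil,\qquad M_j=12(n_j+1)^K,\qquad w_{j+1}=\frac{w_j}{M_j}.
\]
For each $j$, partition $[2/3,5/6]$ into cells of length $w_j$. These partitions are nested. Draw $x$ uniformly from $[2/3,5/6]$, independently of Alice's randomness, and let her play against $\bob_x$.

Let $I_j$ be the open cell of length $w_j$ that contains $x$, which exists almost surely. Let $\tau_j$ be the first round with a cut in $I_j$, or $\infty$ if there is none. Then $\tau_0\le\tau_1\le\cdots$.

\paragraph{Each level costs $\Omega(K)$.}
Fix $j$ with $2n_j\le T$. If $\tau_j\le n_j$, call the rounds $\tau_j,\dots,\tau_j+n_j-1$ the \emph{window}; it ends before the game does. Let $G$ be the event that $x$ lies in the middle half of $I_j$, so $\Pr[G]=1/2$. We bound the probabilities of three events.
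\begin{description}
\item[$E_1$:] \emph{$G$ holds and $\tau_j>n_j$.} On this event, each of the first $n_j$ rounds has regret at least $w_j/4$. Thus $\Pr[E_1]\le4\gamma/(n_jw_j)\le1/12$.

\item[$E_2$:] \emph{$G$ holds, $\tau_j\le n_j$, and the window has fewer than $K$ answers $\Lt$.} Let $x'$ be the right endpoint of $I_j$. Consider the Bob with midpoint $x'$ who answers like $\bob_x$, except that he picks $\Rt$ at cuts in $(x,x')$ once he has lied $K-1$ times. He lies fewer than $K$ times against any Alice.

No cut falls in $(x,x')$ before $\tau_j$. So on $E_2$, with the same randomness for Alice, the play against him agrees with the play against $\bob_x$ until the window ends. Each round of the window then has regret at least $\min\{1/3,x'-x\}\ge w_j/4$. Alice's expected regret against this Bob is at most $\gamma$ for each $x$. Averaging over $x$ gives $\Pr[E_2]\le1/12$.

\item[$E_3$:] \emph{$\tau_j\le n_j$, and some round of the window has a cut in $I_{j+1}$ and is preceded by fewer than $K$ answers $\Lt$ within the window.} Condition on $I_j$ and on Alice's randomness. These determine $\tau_j$ and the play before it, while $x$ remains uniform in $I_j$.

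Each cut in the window is a function of the earlier answers in the window. At most $(n_j+1)^K$ strings of length less than $n_j$ contain fewer than $K$ letters $\Lt$. The corresponding cuts meet at most $(n_j+1)^K$ of the $M_j$ equally likely choices of $I_{j+1}$. Thus $\Pr[E_3]\le1/12$.
\end{description}
With probability at least $1/4$, the event $G$ holds and none of $E_1,E_2,E_3$ does. In that case there are at least $K$ answers $\Lt$ in the rounds $t$ with $\tau_j\le t<\tau_{j+1}$. These sets of rounds are disjoint for different $j$, and each answer $\Lt$ costs at least $1/3$. Therefore
\begin{equation}\label{eq:levels}
\gamma\ge\frac{KN}{12},\qquad\text{where }N=\bigl|\{j\ge0:2n_j\le T\}\bigr|.
\end{equation}

\paragraph{Counting the levels.}
Let $z_j=50\gamma/w_j$. Then $z_0=300\gamma$, $n_j+1\le z_j$, and $z_{j+1}\le12z_j^{K+1}\le z_j^{K+2}$. Hence $n_j\le(300\gamma)^{(K+2)^j}$.

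If $\gamma>T/600$, we are done. Otherwise $q=\log(T/2)/\log(300\gamma)\ge1$, and
\[
N\ge\max\Bigl\{1,\frac{\log q}{\log(K+2)}\Bigr\}.
\]
In particular $\gamma\ge K/12$. For large $T$, one of three cases applies.
\begin{itemize}
\item If $\gamma\le\log T$, then $q\ge\sqrt{\log T}$. Since $\log(K+2)\le2\log2K$, we get $N\ge\log\log T/(4\log2K)$. Together with $N\ge1$, inequality \eqref{eq:levels} gives $\gamma=\Omega(\Gamma(K,T))$.
\item If $K\ge\sqrt{\log T}$, then $\Gamma(K,T)\le3K\le36\gamma$.
\item Otherwise $\Gamma(K,T)\le\sqrt{\log T}\,(1+\log\log T)\le\log T<\gamma$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:imitate}]
Against $\bob_y$, each cut to the right of $y$ costs Alice at least $1/3$. The expected number of these cuts is therefore at most $3\gamma$. By Markov's inequality, with probability at least $1/2$ there are at most $6\gamma$ of them.

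Let the Bob with midpoint $m$ answer like $\bob_y$, except that he picks $\Rt$ at cuts in $(y,m)$ once he has lied $\lfloor6\gamma\rfloor$ times. Each lie costs him at most $2(F(m)-F(y))$, which gives the bound on his regret.

On the event above, the play against him is the same as the play against $\bob_y$. Alice then receives at most $y$ in every round, so her regret is at least $T(m-y)$. Off this event, her regret is nonnegative.
\end{proof}

\section{Appendix: Equitable payoffs}\label{app:equitable}

We return to the original coordinates, and all integrals without limits are over $[0,1]$. Let $g_a(x)=1$ for $x\le a$ and $g_a(x)=-1$ for $x>a$. Let $\sigma_t=1$ if $b_t=\Lt$ and $\sigma_t=-1$ if $b_t=\Rt$. The function
\[
S_t(x)=\sum_{s=1}^t\sigma_sg_{a_s}(x)
\]
counts how many more times the point $x$ has gone to Bob than to Alice. Hence
\begin{equation}\label{eq:payoffs}
u_B(1,t)=\frac t2+\frac12\int v_BS_t\qquad\text{and}\qquad u_A(1,t)=\frac t2-\frac12\int v_AS_t .
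\end{equation}
The upper and lower bounds both rest on the next lemma.

\begin{lemma}[Balancing]\label{lem:balance}
Let $\mu$ be a probability density on $[0,1]$. Let $\Phi_t:\{-t,\dots,t\}\to\mathbb R$, for $t\ge0$, be functions with
\[
\Phi_t(s+1)+\Phi_t(s-1)\le2\Phi_{t-1}(s)\qquad\text{whenever }|s|\le t-1 .
\]
Then an enforcer has a pure strategy that ensures $\int\mu\,\Phi_t(S_t)\le\Phi_0(0)$ for all $t$, on every trajectory. The same holds if the functions are given, and the conclusion is required, only for $t\le T$.
\end{lemma}
\begin{proof}
Let $d_t(s)=\frac12(\Phi_t(s+1)-\Phi_t(s-1))$. For $e\in\{-1,1\}$, the hypothesis gives $\Phi_t(s+e)\le\Phi_{t-1}(s)+e\,d_t(s)$. Therefore
\[
\int\mu\,\Phi_t(S_t)\le\int\mu\,\Phi_{t-1}(S_{t-1})+\sigma_tG_t(a_t),
\qquad\text{where }G_t(a)=\int\mu\,d_t(S_{t-1})\,g_a .
\]
The function $G_t$ is known before round $t$. It is continuous and satisfies $G_t(0)=-G_t(1)$, so it has a zero. Alice can cut at its smallest zero. Bob, having seen $a_t$, can pick $\Lt$ if $G_t(a_t)\le0$ and $\Rt$ otherwise. In both cases $\sigma_tG_t(a_t)\le0$, and the claim follows by induction.
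\end{proof}

\subsection{Appendix: Enforcing equitable payoffs}

Define
\[
Q(z)=\int_0^{|z|}(|z|-y)\,e^{y^2/2}\,dy .
\]
This is the even function with $Q(0)=0$ and $Q''(z)=e^{z^2/2}$. Bounding the exponential from below, on the whole range and on $[|z|-1,|z|]$ respectively, gives
\begin{equation}\label{eq:Q}
Q(z)\ge\frac{z^2}2\ \text{ for all }z,\qquad Q(z)\ge\frac12e^{(|z|-1)^2/2}\ \text{ for }|z|\ge1 .
\end{equation}

\begin{lemma}\label{lem:potential}
The functions $\Phi_0(0)=0$ and $\Phi_t(s)=\sqrt{\pi t/2}\,\bigl(Q(s/\sqrt t)-1\bigr)$, for $t\ge1$, satisfy the hypothesis of Lemma~\ref{lem:balance}.
\end{lemma}
\begin{proof}
Let $\psi(z)=\int_0^\infty\bigl(\cosh(yz)e^{-y^2/2}-1\bigr)y^{-2}\,dy$, an even function. Integration by parts gives $\psi(0)=-\sqrt{\pi/2}$. Differentiation under the integral gives
\[
\psi''(z)=\int_0^\infty\cosh(yz)e^{-y^2/2}\,dy=\sqrt{\pi/2}\;e^{z^2/2}.
\]
Thus $\psi=\sqrt{\pi/2}\,(Q-1)$. Substituting $y=\lambda\sqrt t$, we obtain
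\[
\Phi_t(s)=\int_0^\infty\bigl(\cosh(\lambda s)e^{-\lambda^2t/2}-1\bigr)\frac{d\lambda}{\lambda^2},
\]
and this formula also holds at $t=s=0$. The required inequality follows by integrating
\[
\cosh(\lambda(s+1))+\cosh(\lambda(s-1))=2\cosh(\lambda s)\cosh\lambda\le2\cosh(\lambda s)\,e^{\lambda^2/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equitable}]
The enforcer $i$ applies Lemma~\ref{lem:balance} with $\mu=(1+v_i)/2$ and the functions of Lemma~\ref{lem:potential}. Fix $t\ge1$ and put $Z=S_t/\sqrt t$. Then $\int\mu\,Q(Z)\le1$, so
\begin{equation}\label{eq:two}
\int v_i\,Q(Z)\le2\qquad\text{and}\qquad\int Q(Z)\le2 .
\end{equation}

\paragraph{The enforcer's payoff.}
By \eqref{eq:Q} and \eqref{eq:two}, we have $\int v_iZ^2\le4$, and so $\int v_i|Z|\le2$. Now \eqref{eq:payoffs} gives $|u_i(1,t)-t/2|\le\sqrt t$.

\paragraph{The opponent's payoff.}
Let $Y=\frac12\bigl((|Z|-1)^+\bigr)^2$. By \eqref{eq:Q}, we have $e^Y\le1+2Q(Z)$, so $\int e^Y\le5$. If $D(v_j)<\infty$, Jensen's inequality for the density $v_j$ gives
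\[
\int v_jY-D(v_j)=\int v_j\ln\frac{e^Y}{v_j}\le\ln\int e^Y\le\ln5 .
\]
Since $|Z|\le1+\sqrt{2Y}$, another application of Jensen's inequality gives
\[
\int v_j|Z|\le1+\sqrt{2(D(v_j)+\ln5)} .
\]
The stated bound follows from \eqref{eq:payoffs}.

\paragraph{Densities with $D(v_j)=\infty$.}
We have $|S_t|\le t$, and $\int|S_t|\le2\sqrt t$ by \eqref{eq:Q} and \eqref{eq:two}. For every $C>0$, it follows that
\[
\frac1t\int v_j|S_t|\le\frac{2C}{\sqrt t}+\int(v_j-C)^+ .
\]
Let $t\to\infty$ and then $C\to\infty$.
\end{proof}

\subsection{Appendix: Limits of enforcement}

\begin{proof}[Proof of Theorem~\ref{thm:equitable_lower}]
Let $X=S_T$ if the opponent is Bob, and $X=-S_T$ if the opponent is Alice. By \eqref{eq:payoffs}, an opponent with density $v$ earns $T/2+\frac12\int vX$. We claim that for every $\phi:\mathbb Z\to\mathbb R$, the opponent can force
\begin{equation}\label{eq:force}
\int\phi(X)\ge\Ex\,\phi(W_T).
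\end{equation}
To see this, apply Lemma~\ref{lem:balance} with $\mu\equiv1$ and $\Phi_t(s)=-\Ex\,\phi(\pm s+W_{T-t})$, using the sign in the definition of $X$. Its hypothesis holds with equality. Bob can use his rule even in the simultaneous setting, because Alice's fixed pure strategy lets him compute $a_t$.

The resulting trajectory does not depend on the opponent's density. We may therefore choose that density after seeing $X$, and let the opponent replay the same actions.

\paragraph{Proof of part (i).}
Take $\phi(s)=s+\frac{\lambda}{1+\lambda}|s|$. By H\"older's inequality,
\[
\Ex|W_T|\ge\frac{(\Ex W_T^2)^{3/2}}{(\Ex W_T^4)^{1/2}}\ge\sqrt{T/3}.
\]
Let $\eta=\int\operatorname{sgn}X\in[-1,1]$ and $v=1+\lambda(\operatorname{sgn}X-\eta)$. This is a density with values in $[1-2\lambda,1+2\lambda]$. By \eqref{eq:force} and $\lambda\le1/3$,
\[
\int vX=(1-\lambda\eta)\int\Bigl(X+\frac{\lambda}{1-\lambda\eta}|X|\Bigr)
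\ge(1-\lambda\eta)\,\Ex\,\phi(W_T)
\ge\frac{\lambda(1-\lambda)}{1+\lambda}\sqrt{\frac T3}\ge\frac{2\lambda\sqrt T}{7}.
\]

\paragraph{Proof of part (ii).}
Take $\phi(s)=s+\Delta h\,\mathbf 1[s\ge h]$, so that $\Ex\,\phi(W_T)\ge2h$. Let $E=\{x:X(x)\ge h\}$, and let $|E|$ be its length. Then \eqref{eq:force} gives
\[
\int X+\Delta h\,|E|\ge2h .
\]
If $\int X\ge h$, the uniform density suffices. Otherwise $|E|>1/\Delta$, and also $\int X\ge(2-\Delta)h$ because $|E|\le1$. Let
\[
v=\Delta^{-2}+(1-\Delta^{-2})\,\frac{\mathbf 1_E}{|E|}.
\]
This is a density with values in $[\Delta^{-2},\Delta]$, and
\[
\int vX\ge\Delta^{-2}(2-\Delta)h+(1-\Delta^{-2})h\ge\Bigl(1-\frac1\Delta\Bigr)h .\qedhere
\]
\end{proof}

\end{document}
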